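\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\xb}{\overline{x}}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\Hom}{Hom}

\title{The $6A$-algebra without braiding matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Dong, Jiao and Yu that the
$6A$-algebra has a unique simple vertex operator algebra structure. The proof
follows the products of one weight two vector with itself, using the Jacobi
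identity and the invariant bilinear form. We also give short derivations of the
14 irreducible modules and of their fusion rules.
\end{abstract}

\section{Introduction}

The subject of this paper is the $6A$-algebra $\U$, a vertex operator algebra
generated by a pair of Ising vectors with inner product $5/2^{10}$.

An Ising vector is a Virasoro vector generating a copy of $L(\frac12,0)$. Such
vectors entered the study of the moonshine vertex operator algebra in
\cite{DMZ}, and were related to the $2A$-involutions of the Monster in \cite{M}.
By \cite{S}, a pair of them in a vertex operator algebra of moonshine type
generates one of nine possible Griess algebras. Each of the nine is realized by
a coset subalgebra of $V_{\sqrt2E_8}$, whose structure is determined in
\cite{LYY}. The coset of type $6A$ has the form
\[
\U=U^1\oplus U^2\oplus U^3,
\]
where $U^1$ is the tensor product of the $3A$-algebra of \cite{SY} with
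$L(\frac{25}{28},0)$, and $U^2,U^3$ are irreducible $U^1$-modules. Neither of
them is a simple current.

Dong, Jiao and Yu \cite{DJY} proved that this decomposition determines the
vertex operator algebra $\U$, that $\U$ has 14 irreducible modules, and that
their fusion rules can be read off from those of $U^1$. Their uniqueness proof
attaches a scalar to every fusion channel and compares several families of four
point functions. It depends on the nonvanishing of four entries of Virasoro
braiding matrices, which are evaluated by the recursion of \cite{FFK}. The
same method treats the $3C$- and $5A$-algebras in \cite{DZ}. Gu and Zheng
\cite{GZ} recently extended it to a series of algebras containing $\U$, under a
nonvanishing hypothesis on braiding matrices which they check by computation for
$\U$. Another approach is offered by \cite{Lin,CKM2}, where extensions of this
shape are related to braid-reversed tensor equivalences; one then has to
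classify those equivalences.

Our main goal is a uniqueness proof (Theorem \ref{thm:unique}) that needs no
braiding matrices, no analytic continuation, no tensor categories and no fusion
rules. We single out a vector $w\in U^3$ of weight 2. Under the Virasoro
algebras of central charges $\frac67$ and $\frac{25}{28}$, the commutant
containing $w$ has only six highest weight vectors, and each $U^k$ contains
exactly one of even weight. As a result the product on $U^3\times U^3$ is
governed by three numbers. One is a normalization, and the other two are fixed up
to sign by the norms of $w_{-1}w$ and $w_{-5}w$. After that, any remaining
difference between two structures would produce a highest weight vector of
weight at least 14, whereas the largest weight available is 8. The only
numerical work is the sum of five rational numbers.

Fixing an operator product coefficient by the Jacobi identity in low weight is
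an old idea from conformal field theory \cite{BPZ,Z}. Comparing two structures
by rescaling $U^2$ and $U^3$ is the framework of \cite{DJY}. The point added
here is that leading coefficients at the single vector $w$ control everything.

Our second goal is to recover the irreducible modules and the fusion rules
(Theorems \ref{thm:modules} and \ref{thm:fusion}). Here we do use the general
theory of extensions. The standard induction functor of \cite{KO,CKM1} replaces
the coset realizations of \cite{DJY} and yields the fusion rules at once.
Completeness of the list is a count of global dimensions, as in \cite{DJY}.

Section 2 collects the general results we use. Section 3 describes $\U$ and
proves uniqueness. The irreducible modules are found in Section 4 and the fusion
rules in Section 5.

\section{Preliminary}

We work over $\mathbb C$ and write $Y(a,z)=\sum_n a_nz^{-n-1}$. For modules and
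intertwining operators we follow \cite{FHL}. Section 3 uses only
Section \ref{sec:basics}.

\subsection{Basics}\label{sec:basics}

An intertwining operator $\Y$ of $V$-modules, and in particular $Y$ itself,
satisfies the commutator formula
\begin{equation}\label{eq:comm}
[a_m,\Y(b,z)]=\sum_{j\ge0}\binom mj z^{m-j}\,\Y(a_jb,z)\qquad(a\in V).
\end{equation}
The next result is \cite[Proposition 11.9]{DL}.

\begin{proposition}\label{prop:DL}
Let $\Y$ be a nonzero intertwining operator of type $\binom{W^3}{W^1\ W^2}$,
with $W^1$ and $W^2$ irreducible. Then $\Y(a,z)b\ne0$ for all nonzero
$a\in W^1$ and $b\in W^2$.
\end{proposition}

Suppose now that $V=\mathbb C\one\oplus\bigoplus_{n\ge2}V_n$. By \cite{Li,FHL},
$V$ has a unique invariant bilinear form with $(\one,\one)=1$. It is symmetric,
and it is nondegenerate if and only if $V$ is simple. For $a,b\in V_2$, the
adjoint of $a_n$ is $a_{2-n}$, and invariance and skew symmetry give
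\begin{equation}\label{eq:wt2}
a_3b=(a,b)\one,\qquad a_2b=0,\qquad a_1b=b_1a,\qquad a_0a=\tfrac12L(-1)a_1a.
\end{equation}

\begin{lemma}\label{lem:norms}
Let $w\in V_2$ with $(w,w)=1$, and write $Y(w,z)w=\sum_{m\ge0}x_mz^{m-4}$, so
that $x_m=w_{3-m}w\in V_m$. Then
\[
(x_4,x_4)=2(x_2,x_2)+2,\qquad (x_8,x_8)=6(x_2,x_2)+35.
\]
\end{lemma}

\begin{proof}
Put $y=x_2=w_1w$. By \eqref{eq:comm} and \eqref{eq:wt2},
$[w_{m-1},w_{3-m}]=(m-2)y_1+\binom{m-1}{3}$. Also $(w,y_1w)=(w,w_1y)=(y,y)$.
Therefore
\[
(x_m,x_m)=(w,w_{m-1}w_{3-m}w)=(m-2)(y,y)+\binom{m-1}{3}+(w_{m-1}w,w_{m-1}w).
\]
The last term is $1$ for $m=4$ and $0$ for $m=8$.
\end{proof}

\subsection{Extensions and quantum dimensions}

As in \cite{DJY}, we call $V$ \emph{good} if it is simple, self dual, rational,
$C_2$-cofinite and of CFT type, and every irreducible module other than $V$ has
positive conformal weight. The unitary Virasoro algebras are good, and so are
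tensor products of good algebras. The irreducible modules of such a tensor
product are the tensor products of irreducible modules, and fusion products are
computed factor by factor \cite{FHL,ADL}. An \emph{extension} of $V$ is a simple
vertex operator algebra containing $V$ with the same conformal vector.

For a module $M$ over a good $V$, set
$\qdim_VM=\lim_{q\to1^-}\operatorname{tr}_Mq^{L(0)}/\operatorname{tr}_Vq^{L(0)}$.
Let $\glob V$ be the sum of $(\qdim_VM)^2$ over the irreducible modules $M$. By
\cite{DJX}, $\qdim_V$ is additive, is multiplicative for the fusion product
$\boxtimes_V$, and is at least 1 on nonzero modules. The following theorem is
from \cite{ABD,KO,HKL,ADJR}.

\begin{theorem}\label{thm:glob}
An extension $A$ of a good vertex operator algebra $V$ is good, and
$\glob V=(\qdim_VA)^2\glob A$.
\end{theorem}

In this situation, call an irreducible $V$-module $X$ \emph{local} if all
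weights of $A\boxtimes_VX$ are congruent modulo $\mathbb Z$ to those of $X$.
Since the twist is $e^{2\pi iL(0)}$, this says that $X$ has trivial monodromy
with $A$. We use induction in the following form; see \cite{KO,HKL} and
\cite[Section 2.7, Theorems 3.65 and 3.68]{CKM1}.

\begin{theorem}\label{thm:ind}
Let $X,X'$ be finite direct sums of local $V$-modules. Then
$F(X)=A\boxtimes_VX$ is naturally an $A$-module, and for every $A$-module $M$,
\[
\Hom_A(F(X),M)\cong\Hom_V(X,M),\qquad
F(X)\boxtimes_AF(X')\cong F(X\boxtimes_VX').
\]
\end{theorem}

\section{Structure of the $6A$-algebra $\U$}

We start from the description of $\U$ in \cite{SY,LYY}. The $3A$-algebra $\V$ is
an extension of $L(\frac45,0)\otimes L(\frac67,0)$. Abbreviating
$L(\frac45,h)\otimes L(\frac67,h')$ to $\{h,h'\}$, three of its irreducible
modules are
\begin{align*}
P_1=\V&=\{0,0\}\oplus\{0,5\}\oplus\{3,0\}\oplus\{3,5\}
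 \oplus2\{\tfrac23,\tfrac43\},\\
P_2=\V(\tfrac17)&=\{0,\tfrac17\}\oplus\{0,\tfrac{22}7\}\oplus\{3,\tfrac17\}
 \oplus\{3,\tfrac{22}7\}\oplus2\{\tfrac23,\tfrac{10}{21}\},\\
P_3=\V(\tfrac57)&=\{0,\tfrac57\}\oplus\{0,\tfrac{12}7\}\oplus\{3,\tfrac57\}
 \oplus\{3,\tfrac{12}7\}\oplus2\{\tfrac23,\tfrac1{21}\}.
\end{align*}
Put
\[
Q_1=L(\tfrac{25}{28},0),\qquad Q_2=L(\tfrac{25}{28},\tfrac{34}7),\qquad
Q_3=L(\tfrac{25}{28},\tfrac97),\qquad U^k=P_k\otimes Q_k.
\]
Then $\U=U^1\oplus U^2\oplus U^3$ is an extension of $U^1$. Let $\pi_k$ be the
projection onto $U^k$. We have $\U_0=\mathbb C\one$ and $\U_1=0$, and the lowest
weight of $U^2$ is 5. In particular the two Ising vectors which generate $\U$
lie in $U^1\oplus U^3$, so
\begin{equation}\label{eq:gen}
U^1\oplus U^3\ \text{ generates }\ \U.
\end{equation}
(Remark \ref{rem:gen} gives a separate short proof of \eqref{eq:gen}.)

By a \emph{structure} on $\U$ we mean a simple vertex operator algebra structure
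on this space which extends its given $U^1$-module structure. Simplicity is
equivalent to the self duality used in \cite{DJY}. It cannot be omitted, since
one could declare all products within $U^2\oplus U^3$ to be zero.

\subsection{Highest weight vectors}

Throughout this subsection $Y$ is an arbitrary structure on $\U$, with invariant
form $(\cdot,\cdot)$.

Let $L^0(n),L^1(n),L^2(n)$ be the modes of the commuting Virasoro vectors of
$U^1$ with central charges $\frac45$, $c_1=\frac67$ and $c_2=\frac{25}{28}$. Let
$C$ be the kernel of $L^0(0)$ on $\U$; it is also annihilated by $L^0(-1)$.
Writing $N(h,h')=L(c_1,h)\otimes L(c_2,h')$, we read off
\begin{equation}\label{eq:C}
\begin{aligned}
C\cap U^1&=N(0,0)\oplus N(5,0),\\
C\cap U^2&=N(\tfrac17,\tfrac{34}7)\oplus N(\tfrac{22}7,\tfrac{34}7),\\
C\cap U^3&=N(\tfrac57,\tfrac97)\oplus N(\tfrac{12}7,\tfrac97).
\end{aligned}
\end{equation}
A \emph{highest weight vector} will mean a vector of $C$ killed by $L^1(n)$ and
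$L^2(n)$ for all $n>0$. By \eqref{eq:C}, these are spanned by six vectors, of
weights $0,5$ in $U^1$, weights $5,8$ in $U^2$, and weights $2,3$ in $U^3$. Up to
scalars, those of even weight are
\[
\one\in U^1,\qquad p\in U^2\ \text{ of weight }8,\qquad
w\in U^3\ \text{ of weight }2.
\]
We have $L^i(0)w=h_iw$ with $h_1=\frac57$ and $h_2=\frac97$.

The adjoint of $L^i(n)$ is $L^i(-n)$. The eigenvalues of $L^2(0)$ on
$U^1,U^2,U^3$ lie in distinct classes modulo $\mathbb Z$, so these summands are
mutually orthogonal. The vector $p$ is orthogonal to the other eigenspaces of
$L^0(0)$, to the images of $L^1(-n)$ and $L^2(-n)$ for $n>0$, and to the other
five highest weight vectors. These span $\U$ together with $p$, so $(p,p)\ne0$.
In the same way $(w,w)\neq0$, and we scale $w$ so that $(w,w)=1$.

The \emph{leading coefficient} of a nonzero Laurent series in $z$ is the
coefficient of the lowest power that occurs. Intertwining operators in this
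section are taken over $U^1$.

\begin{lemma}\label{lem:lead}
Let $(b,j)$ be $(w,3)$ or $(p,2)$, and let $\Y\ne0$ be an intertwining operator
of type $\binom{\U}{U^3\ U^j}$. Then $\Y(w,z)b$ is a nonzero series with
coefficients in $C$, and its leading coefficient is a highest weight vector. In
particular, that coefficient has weight at most 8.
\end{lemma}

\begin{proof}
The series is nonzero by Proposition \ref{prop:DL}. As $L^0(-1)w=L^0(0)w=0$, the
operator $L^0(0)$ commutes with $\Y(w,z)$, so the coefficients lie in $C$. For
$i=1,2$, formula \eqref{eq:comm} reads
\[
[L^i(n),\Y(w,z)]=z^{n+1}\Y(L^i(-1)w,z)+(n+1)h_iz^n\Y(w,z).
\]
Subtract $z^n$ times the case $n=0$ and apply the result to $b$. If
$L^i(0)b=k_ib$, we get
\begin{equation}\label{eq:ward}
L^i(n)\,\Y(w,z)b=z^n\bigl(L^i(0)+nh_i-k_i\bigr)\Y(w,z)b\qquad(n>0).
\end{equation}
The factor $z^n$ shows that $L^i(n)$ kills the leading coefficient.
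\end{proof}

Call an intertwining operator $\Y$ of type $\binom{U^k}{U^3\ U^3}$ \emph{even} if
$\Y(w,z)w=e^{zL(-1)}\Y(w,-z)w$. By skew symmetry, the three operators
\[
Y^k(a,z)b=\pi_kY(a,z)b\qquad(a,b\in U^3,\ k=1,2,3)
\]
are even.

\begin{lemma}\label{lem:even}
If $\Y\ne0$ is even of type $\binom{U^k}{U^3\ U^3}$, then the leading
coefficient of $\Y(w,z)w$ is a multiple of $\one$, $p$ or $w$, according as
$k=1$, $2$ or $3$. Consequently the even operators of each type form a space of
dimension at most one.
\end{lemma}

\begin{proof}
If the leading term is $vz^m$, evenness gives $v=(-1)^mv$. So $v$ has even
weight $m+4$, and it is a highest weight vector by Lemma \ref{lem:lead}. This
proves the first statement. Given two nonzero even operators of the same type,
a nontrivial linear combination cancels their leading terms. That combination is
even, so it is zero by the first statement.
\end{proof}

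Write $Y(w,z)w=\sum_{m\geq 0}x_mz^{m-4}$ as in Lemma \ref{lem:norms}. Then
$x_m\in C$, $x_0=\one$, and $\pi_3x_2=\gamma w$ for some scalar $\gamma$. The
next lemma contains the only numerical computation in the proof.

\begin{lemma}\label{lem:kappa}
There is a constant $\kappa\ne0$, independent of the structure $Y$, such that
\[
(\pi_3x_4,\pi_3x_4)-2\gamma^2=\kappa .
\]
\end{lemma}

\begin{proof}
For $b=w$, identity \eqref{eq:ward} says
$L^i(n)x_m=(L^i(0)+(n-1)h_i)x_{m-n}$. Hence, for $i,j\in\{1,2\}$,
\begin{equation}\label{eq:pairings}
L^i(2)x_2=h_i\one,\qquad L^i(4)x_4=3h_i\one,\qquad
L^j(2)L^i(2)x_4=(h_i+2\delta_{ij})h_j\one.
\end{equation}
The weight 2 subspace of $C$ has an orthogonal basis consisting of $w$ and the
two vectors $L^i(-2)\one$, for which $(L^i(-2)\one,L^i(-2)\one)=c_i/2$. So
\[
(x_2,x_2)=\frac{2h_1^2}{c_1}+\frac{2h_2^2}{c_2}+\gamma^2=\frac{367}{75}+\gamma^2,
\]
and Lemma \ref{lem:norms} gives $(x_4,x_4)=\frac{884}{75}+2\gamma^2$.

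On the other hand, \eqref{eq:C} shows that $\pi_2x_4=0$ and that $\pi_1x_4$ lies
in the weight 4 subspace of $N(0,0)$. The five vectors $v$ in the table below are
an orthogonal basis of that subspace. The second column comes from the Virasoro
relations and the third from \eqref{eq:pairings}.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$v$ & $(v,v)$ & $(v,x_4)$ & $(v,x_4)^2/(v,v)$\\
\hline\hline
$L^i(-4)\one$, \ $i=1,2$ & $5c_i$ & $3h_i$
 & $\frac{15}{14},\ \ \frac{2916}{875}$\\
\hline
$\bigl(L^i(-2)^2-\frac35L^i(-4)\bigr)\one$, \ $i=1,2$
 & $\frac1{10}c_i(5c_i+22)$ & $h_i(h_i+\frac15)$
 & $\frac{640}{3381},\ \ \frac{179712}{116375}$\\
\hline
$L^1(-2)L^2(-2)\one$ & $\frac14c_1c_2$ & $h_1h_2$ & $\frac{216}{49}$\\
\hline
\end{tabular}
\end{center}
Thus $(\pi_1x_4,\pi_1x_4)$ is the sum $\Sigma$ of the five numbers in the last
column, and
\[
\Sigma<1.1+3.4+0.2+1.6+4.5<11<\tfrac{884}{75}.
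\]
Since $(x_4,x_4)=\Sigma+(\pi_3x_4,\pi_3x_4)$, the lemma holds with
$\kappa=\frac{884}{75}-\Sigma>0$.
\end{proof}

\subsection{Uniqueness of the VOA structure on $\U$}

From now on $Y$ denotes the structure of the $6A$-algebra.

\begin{theorem}\label{thm:unique}
Let $\Yb$ be any simple vertex operator algebra structure on
$U^1\oplus U^2\oplus U^3$ extending its $U^1$-module structure. Then $(\U,\Yb)$
is isomorphic to $(\U,Y)$, by an isomorphism which is the identity on $U^1$.
\end{theorem}

\begin{proof}
Let $\sigma$ act on $U^k$ by a nonzero scalar $t_k$, with $t_1=1$. We are free to
replace $\Yb$ by the isomorphic structure
$\sigma^{-1}\Yb(\sigma\,\cdot\,,z)\sigma$. This multiplies its invariant form on
$U^k$ by $t_k^2$, and multiplies $\Yb^k$ by $t_3^2/t_k$. We use this freedom to
make $\Yb$ equal to $Y$. Write $\Yb(w,z)w=\sum_m\xb_mz^{m-4}$.

\medskip\noindent
\emph{Claim 1. We may assume that the two invariant forms agree and that
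$\Yb^1=Y^1$.}

Each form restricts to a nondegenerate $U^1$-invariant form on the irreducible
module $U^k$. By Schur's lemma the two restrictions are proportional, and for
$k=1$ they are equal. So suitable $t_2,t_3$ make the forms agree. Then
$\xb_0=x_0=\one$, and Lemma \ref{lem:even} gives $\Yb^1=Y^1$.

\medskip\noindent
\emph{Claim 2. We may also assume that $\Yb^3=Y^3$.}

Lemma \ref{lem:kappa} shows that $Y^3\ne0$. By Lemma \ref{lem:even},
$\Yb^3=\mu Y^3$ for some scalar $\mu$. The left side of the identity in Lemma
\ref{lem:kappa} is quadratic in $Y^3$, so that identity for $\Yb$ reads
$\mu^2\kappa=\kappa$. Hence $\mu=\pm1$. Rescale with $t_2=1$ and $t_3=\mu$, which
changes neither the form nor $\Yb^1$.

\medskip\noindent
\emph{Claim 3. We may also assume that $\Yb^2=Y^2$.}

If $Y^2$ were zero, $U^1\oplus U^3$ would be a subalgebra, contrary to
\eqref{eq:gen}. So by Lemma \ref{lem:even}, $\Yb^2=\nu Y^2$ for some scalar
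$\nu$, and after scaling $p$,
\begin{equation}\label{eq:g}
g(z):=Y^2(w,z)w=pz^4+(\text{higher powers of }z).
\end{equation}
Claims 1 and 2 give $\xb_2=x_2$ and $\xb_8=\pi_1x_8+\nu p+\pi_3x_8$. By Lemma
\ref{lem:norms},
\[
0=(\xb_8,\xb_8)-(x_8,x_8)=(\nu^2-1)(p,p).
\]
Hence $\nu=\pm1$. Rescale with $t_2=\nu$ and $t_3=1$, which changes neither the
form nor $\Yb^1,\Yb^3$.

\medskip\noindent
\emph{Claim 4. Now $\Yb(a,z)=Y(a,z)$ for all $a\in U^3$.}

Consider the intertwining operator $\Delta(a,z)=\Yb(a,z)-Y(a,z)$, $a\in U^3$. It
vanishes on $U^1$ by skew symmetry, and on $U^3$ by Claims 1--3. It remains to
treat $U^2$.

The vectors $w_jw$ with $j\ge0$ are the same for both structures. They have
weight at most 3, so they lie in $U^1\oplus U^3$, and their vertex operators for
$Y$ and $\Yb$ agree on $w$. By \eqref{eq:comm},
\[
[\Yb(w,z_1),\Yb(w,z_2)]w=[Y(w,z_1),Y(w,z_2)]w .
\]
Since $\Yb(w,z)w=Y(w,z)w$ and $\Delta$ vanishes on $U^1\oplus U^3$, this equation
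says
\[
\Delta(w,z_1)g(z_2)=\Delta(w,z_2)g(z_1).
\]
By \eqref{eq:g}, the right side involves only powers $z_1^m$ with $m\ge4$. The
coefficient of $z_2^4$ on the left side is $\Delta(w,z_1)p$. So every nonzero
coefficient of $\Delta(w,z_1)p$ has weight at least $2+8+4=14$. By Lemma
\ref{lem:lead}, $\Delta$ vanishes on $U^2$.

\medskip
Finally, the Jacobi identity expresses the vertex operator of $a_nb$ through
those of $a$ and $b$. So the vectors $a$ with $\Yb(a,z)=Y(a,z)$ form a subalgebra
of $(\U,Y)$. It contains $U^1\oplus U^3$, and therefore equals $\U$ by
\eqref{eq:gen}.
\end{proof}

\section{Classification of irreducible modules}

We first recall the modules of the two factors of $U^1$. By \cite{SY}, the
irreducible $\V$-modules are the six modules
\[
\V(a+b)=\V(a)\boxtimes\V(b),\qquad a\in\{0,\tfrac25\},\quad
b\in\{0,\tfrac17,\tfrac57\}.
\]
Here $\V(0)=\V$, the weights of $\V(h)$ lie in $h+\mathbb Z$, and
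\begin{equation}\label{eq:fib}
\V(\tfrac25)\boxtimes\V(\tfrac25)=\V\oplus\V(\tfrac25).
\end{equation}
By \cite{W}, the irreducible $L(\frac{25}{28},0)$-modules are the 21 modules
\[
W_{r,s}=L(\tfrac{25}{28},h_{r,s}),\qquad h_{r,s}=\frac{(8r-7s)^2-1}{224},\qquad
r\in\{1,3,5\},\quad1\le s\le7.
\]
They satisfy $W_{r,1}\boxtimes W_{1,s}=W_{r,s}$ and
\begin{equation}\label{eq:sl2}
W_{1,s}\boxtimes W_{1,s'}=\bigoplus_{s''\in J(s,s')}W_{1,s''},
\end{equation}
where $J(s,s')$ runs from $|s-s'|+1$ to $\min(s+s'-1,\,15-s-s')$ in steps of 2.
Note that $Q_2=W_{5,1}$ and $Q_3=W_{3,1}$. By the same references, the $P_k$ have
fusion rules
\begin{equation}\label{eq:PQ}
P_2\boxtimes P_2=P_1\oplus P_3,\qquad P_2\boxtimes P_3=P_2\oplus P_3,\qquad
P_3\boxtimes P_3=P_1\oplus P_2\oplus P_3,
\end{equation}
and so do the $Q_k$. Thus $P_k$ and $Q_k$ have a common quantum dimension $d_k$,
the Perron--Frobenius eigenvalue of their fusion matrix. By Theorem
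\ref{thm:glob}, $\V$, $U^1$ and $\U$ are good.

\subsection{Realization of irreducible $\U$-modules}

Write $[h,h']=\V(h)\otimes L(\frac{25}{28},h')$. For $a\in\{0,\frac25\}$ and
$1\le s\le7$, put $X(a,s)=[a,h_{1,s}]$ and
\begin{equation}\label{eq:M}
M(a,s)=\U\boxtimes_{U^1}X(a,s)
=[a,h_{1,s}]\oplus[a+\tfrac17,h_{5,s}]\oplus[a+\tfrac57,h_{3,s}].
\end{equation}

\begin{lemma}\label{lem:real}
The $X(a,s)$ are local, and the $M(a,s)$ are 14 inequivalent irreducible
$\U$-modules.
\end{lemma}

\begin{proof}
We have $\frac17+h_{5,s}-h_{1,s}=7-2s$ and $\frac57+h_{3,s}-h_{1,s}=3-s$. These
are integers, so $X(a,s)$ is local. By Theorem \ref{thm:ind}, $M(a,s)$ is a
$\U$-module and
\[
\dim\Hom_\U\bigl(M(a,s),M(a',s')\bigr)
=\dim\Hom_{U^1}\bigl(X(a,s),M(a',s')\bigr)=\delta_{a,a'}\delta_{s,s'}.
\]
As $\U$ is rational, the lemma follows.
\end{proof}

The table gives the weights in \eqref{eq:M} and the names of these modules in
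\cite{DJY}.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$s$ & 1&2&3&4&5&6&7\\
\hline\hline
$h_{1,s}$ & $0$&$\frac5{32}$&$\frac34$&$\frac{57}{32}$&$\frac{13}4$
 &$\frac{165}{32}$&$\frac{15}2$\\
\hline
$h_{5,s}$ & $\frac{34}7$&$\frac{675}{224}$&$\frac{45}{28}$&$\frac{143}{224}$
 &$\frac3{28}$&$\frac3{224}$&$\frac5{14}$\\
\hline
$h_{3,s}$ & $\frac97$&$\frac{99}{224}$&$\frac1{28}$&$\frac{15}{224}$
 &$\frac{15}{28}$&$\frac{323}{224}$&$\frac{39}{14}$\\
\hline
$M(0,s)$ & $M^0$&$M^5$&$M^1$&$M^6$&$M^2$&$M^4$&$M^3$\\
\hline
$M(\frac25,s)$ & $M^7$&$M^{11}$&$M^8$&$M^{12}$&$M^9$&$M^{13}$&$M^{10}$\\
\hline
\end{tabular}
\end{center}

\subsection{Classification}

\begin{theorem}\label{thm:modules}
Every irreducible $\U$-module is isomorphic to exactly one of the 14 modules
$M(a,s)$.
\end{theorem}

\begin{proof}
Put $D=d_1^2+d_2^2+d_3^2=\qdim_{U^1}\U$. Each irreducible $U^1$-module is of the
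form $(P_i\otimes Q_j)\boxtimes X(a,s)$ for a unique $(i,j,a,s)$. Hence
\[
\glob U^1=D^2\sum_{a,s}\bigl(\qdim_{U^1}X(a,s)\bigr)^2.
\]
Also $\qdim_\U M(a,s)=D^{-1}\qdim_{U^1}M(a,s)=\qdim_{U^1}X(a,s)$. Theorem
\ref{thm:glob} now gives
\[
\glob\U=\sum_{a,s}\bigl(\qdim_\U M(a,s)\bigr)^2,
\]
which leaves no room for another irreducible module.
\end{proof}

\begin{remark}\label{rem:gen}
Quantum dimensions also prove \eqref{eq:gen} without reference to Ising vectors;
a similar argument appears in \cite{DJY}. Since $U^2$ is irreducible,
\eqref{eq:gen} can fail only if $S=U^1\oplus U^3$ is a subalgebra. Then $S$ is
simple, because the invariant form is nondegenerate on it, and $U^2=S^\perp$ is
an $S$-module. By \eqref{eq:PQ}, $d_2^2=1+d_3$ and $d_3>1$. So
$\qdim_SU^2=(1+d_3)/(1+d_3^2)<1$, which is impossible.
\end{remark}

\section{Fusion rules}

Let $I(a,a')=\{a+a'\}$ if $a$ or $a'$ is zero, and let
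$I(\frac25,\frac25)=\{0,\frac25\}$.

\begin{theorem}\label{thm:fusion}
The fusion rules among the $\U$-modules $M(a,s)$ equal those among the
$U^1$-modules $X(a,s)$. Explicitly,
\[
M(a,s)\boxtimes_\U M(a',s')
=\bigoplus_{a''\in I(a,a')}\ \bigoplus_{s''\in J(s,s')}M(a'',s'').
\]
\end{theorem}

\begin{proof}
By \eqref{eq:fib} and \eqref{eq:sl2}, the displayed formula holds with $X$ in
place of $M$ and $U^1$ in place of $\U$. Apply the functor $F$ of Theorem
\ref{thm:ind} to both sides.
\end{proof}

\end{document}
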